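\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FO}{F\Omega^1}
\newcommand{\Fp}{{\mathbf F}_p}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Flatness of Frobenius-Witt differentials\\ and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Saito characterized the regularity of a noetherian local ring $A$
of residue characteristic $p$ by the freeness of the module $\FO_A$ of
Frobenius-Witt differentials, under finiteness hypotheses.
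We prove a criterion with no hypothesis of finiteness or excellence:
$A$ is regular if and only if $\FO_A$ is flat over $A/pA$ and $A$ is
regular at some prime ideal containing $p$.
In particular, for normal rings, regularity is equivalent to the
flatness of $\FO_A$.
The criterion follows from a lower bound for the first Tor module of
$\FO_A$.
We also show that Saito's freeness condition holds exactly when $A$ is
regular and $A/pA$ is $F$-finite.
\end{abstract}

Fix a prime number $p$. For a ring $A$ over ${\mathbf Z}_{(p)}$, write
$A_1=A/pA$. The module $\FO_A$ of Frobenius-Witt differentials, or
FW-differentials, is generated by symbols $w(a)$ for $a\in A$, with the
relations
\begin{align*}
w(a+b)&=w(a)+w(b)-\sum_{i=1}^{p-1}\frac1p\binom pi a^ib^{p-i}\cdot w(p),\\
w(ab)&=a^p\cdot w(b)+b^p\cdot w(a).
\end{align*}
It is an $A_1$-module. It was defined in \cite{DKRZ} over
${\mathbf Z}/p^2{\mathbf Z}$ and in \cite{Sa} in general.

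Let $A$ be a noetherian local ring with residue field $k$ of
characteristic $p$. Suppose first that $[k:k^p]=p^r$ is finite.
Saito \cite[Theorem 3.4]{Sa} proves that $A$ is regular if and only if
$\FO_A$ is free of rank $\dim A+r$ over $A_1$, provided that
$A/\sqrt{pA}$ is essentially of finite type over a field with finite
$p$-basis and that $A$ is flat over ${\mathbf Z}_{(p)}$ or killed by $p$.
Hochster and Jeffries \cite{HJ} prove the equivalence for rings
essentially of finite type over a power series ring over an unramified
discrete valuation ring whose residue field has a finite $p$-basis.
They treat other residue fields by passing to auxiliary extensions of
$A$. Takeuchi \cite[Theorem 4.5]{Ta} proves the equivalence, and a
logarithmic version, whenever $A_1$ is $F$-finite, that is, whenever its
Frobenius is finite. In all these results, the module tested for
freeness is finitely generated, and regularity is deduced from its rank.

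Two results are known without finiteness hypotheses. If $A$ is regular,
then $\FO_A$ is flat over $A_1$; this is credited to A.~Mathew in the
introduction of \cite{Sa}. Mao \cite[Theorem 5.2]{Mao} proves that $A$ is
regular if and only if the whole Frobenius-Witt cotangent complex of
Shimada \cite{Sh} is flat over $A\otimes^L_{\mathbf Z}\Fp$; see also
\cite{IS}. The module $\FO_A$ is only the homology of this complex in
degree $0$, and its flatness is a strictly weaker condition.

We determine when the flatness of the module itself implies regularity.
Consider the following condition:

\medskip
(R) The local ring $A_\fp$ is regular for at least one prime ideal $\fp$
containing $p$.
\medskip

\noindent
Our main result, Theorem \ref{thmreg}, states that for \emph{every}
noetherian local ring of residue characteristic $p$,
$$
\text{$A$ is regular}
\quad\Longleftrightarrow\quad
\text{$\FO_A$ is flat over $A_1$ and (R) holds.}
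$$
Condition (R) can be checked at the minimal primes of $pA$. It is
automatic for normal rings and for reduced rings over $\Fp$. It cannot be
omitted, even for integral domains finite and flat over
${\mathbf Z}_{(p)}$ (Example 1 in Section \ref{sreg}). The theorem also
shows that it suffices to test flatness along a single discrete valuation
ring whose generic point maps to a regular point.

The criterion is a consequence of an inequality which does not assume
(R). Let $e$ denote the embedding dimension. In Theorem \ref{thmineq}, we
show that $\Tor_1^{A_1}(\FO_A,k)$ always has finite dimension and that
$$
\dim_k\Tor_1^{A_1}(\FO_A,k)\geqq e(A)-e(A_\fp)-\dim A/\fp
$$
for every prime ideal $\fp$ containing $p$. In Theorem \ref{thmloc}, we
show that this Tor module vanishes if and only if $\FO_A$ is flat,
although $\FO_A$ need not be finitely generated. Finally, in Theorem
\ref{thmfree}, we find the exact range of the criterion in its original
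form: $\FO_A$ is free of rank $\dim A+r$ if and only if $A$ is regular and
$A_1$ is $F$-finite.

For rings over $\Fp$ and the usual module $\Omega^1$, criteria of this
kind go back to Kunz in the geometric case (see \cite{Na}), and modules of
differentials which are not finitely generated are studied by Tyc
\cite{Ty} and Andr\'e \cite{An2}. We claim no priority for the
qualitative criterion in the special case of reduced rings over $\Fp$.

The main difficulty is that $A$ cannot be replaced by its completion
$\hat A$. Condition (R) may fail for $\hat A$, and $\FO_{\hat A}$ may be
flat when $\FO_A$ is not (Example 2 in Section \ref{sreg}). In Section
\ref{srel}, we describe the relations in $\FO_A$ by Andr\'e-Quillen
homology. In Section \ref{scomp}, we compare them with the equations of
$\hat A$. This produces a finitely generated module over $\hat A_1$ whose
closed fiber is $\Tor_1^{A_1}(\FO_A,k)$ and whose other fibers are bounded
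below in terms of the localizations of $A$ itself. Nakayama's lemma then
applies to this module. We deduce the regularity criterion in Section
\ref{sreg} and study freeness in Section \ref{sfree}.

\section{Relations among FW-differentials}\label{srel}

All rings are commutative algebras over $\Lambda={\mathbf Z}_{(p)}$. For
an $A_1$-module $N$, let $F^*N$ be its scalar extension by the Frobenius
of $A_1$, and let $F_*N$ be the group $N$ on which $a\in A$ acts by $a^p$.
We write $\kappa(\fp)$ for the residue field at $\fp$ and $\mu$ for the
minimal number of generators of a module over a local ring.

We begin by listing the properties of $\FO$ and of Andr\'e-Quillen
homology that will be used.

\begin{pr}\label{prSa}
Let $A$ be a ring.

{\rm 1. (\cite[Corollary 2.4]{Sa})}
We have $\FO_A=\FO_{A/p^2A}$. The assignment $w(a)\mapsto da\otimes1$
defines an isomorphism $\FO_A/A_1w(p)\to F^*\Omega^1_{A_1}$. The
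$\Fp$-vector space $\FO_\Lambda$ has the basis $w(p)$.

{\rm 2. (\cite[Proposition 2.5]{Sa})}
The formation of $\FO$ commutes with localization and filtered inductive
limits. The module $\FO_{A[X]}$ is the direct sum of $\FO_A\otimes_AA[X]$
and the free $A_1[X]$-module with basis $w(X)$.

{\rm 3. (\cite[Proposition 2.3]{Sa})}
For a quotient $B=A/I$ and a $B_1$-module $N$, the sequence
$$
I\otimes_AF_*N\overset w\longrightarrow\FO_A\otimes_AN
\longrightarrow\FO_B\otimes_BN\longrightarrow0
$$
is exact, where the first arrow sends $x\otimes n$ to $w(x)\otimes n$.

{\rm 4. (\cite[Proposition 2.6]{Sa})}
If $A$ is local, not necessarily noetherian, with maximal ideal $\fm$ and
residue field $k$ of characteristic $p$, then the sequence
$$
0\longrightarrow F^*(\fm/\fm^2)\overset w\longrightarrow
\FO_A\otimes_Ak\longrightarrow F^*\Omega^1_k\longrightarrow0
$$
is exact.
\end{pr}

For a morphism $R\to B$ and a $B$-module $N$, set
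$H_i(R,B,N)=H_i(L_{B/R}\otimes^L_BN)$. This is a homological functor in
$N$ which commutes with filtered inductive limits, and it is compatible
with localization of $R$ and $B$.

\begin{pr}[{\cite{An1}, \cite{MR}}]\label{prAQ}
{\rm 1.}
For morphisms $R\to B\to C$ and a $C$-module $N$, there is an exact
sequence
$$
\cdots\to H_{i+1}(B,C,N)\to H_i(R,B,N)\to H_i(R,C,N)\to H_i(B,C,N)\to\cdots,
$$
functorial in the triple $(R,B,C)$.

{\rm 2.}
If one of $R\to B$ and $R\to R'$ is flat, then
$H_i(R,B,N)=H_i(R',B\otimes_RR',N)$ for every $B\otimes_RR'$-module $N$.

{\rm 3.}
If $B=R/I$, then $H_0(R,B,N)=0$ and $H_1(R,B,N)=I\otimes_RN$. If $B$ is a
polynomial ring over $R$, then $H_i(R,B,N)=0$ for $i\geqq1$. If $R\to B$
is an extension of fields, then $H_i(R,B,N)=0$ for $i\geqq2$.

{\rm 4.}
Let $R$ be a noetherian local ring with residue field $k$. Then
$H_i(R,k,k)$ has finite dimension. It vanishes for $i\geqq2$ if $R$ is
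regular, and for $i\geqq3$ if $R$ is a complete intersection.
\end{pr}

We refer to the sequence in 1 as the exact sequence of the triple. For a
field $\kappa$ of characteristic $p$, the triple $(\Lambda,\Fp,\kappa)$
gives
\begin{equation}
H_i(\Lambda,\kappa,-)=0\qquad\text{for $i\geqq2$.}
\label{eqLk}
\end{equation}

For a noetherian local ring $R$ with residue field $k$, define
\begin{gather*}
e(R)=\dim_kH_1(R,k,k),\qquad \delta(R)=\dim_kH_2(R,k,k),\\
c(R)=\delta(R)-e(R)+\dim R.
\end{gather*}
These numbers are unchanged by completion, and $e(R)$ is the embedding
dimension. If $R=S/I$ for a regular local ring $S$, the triple $(S,R,k)$
gives an exact sequence
\begin{equation}
0\to H_2(R,k,k)\to I\otimes_Sk\to\fm_S/\fm_S^2\to\fm_R/\fm_R^2\to0
\label{eqH2}
\end{equation}
and hence
\begin{equation}
\mu(I)=\delta(R)+\dim S-e(R).
\label{eqmu}
\end{equation}
Thus $c(R)=\mu(I)-{\rm ht}\,I$ in this case. Passing to the completion, we
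see that $c(R)\geqq0$ for every $R$, with equality if and only if $R$ is a
complete intersection.

The next lemma is a standard d\'evissage.

\begin{lm}\label{lmdev}
Let $R\to B$ be a morphism to a noetherian ring. Assume that
$H_i(R,B,\kappa(\fp))=0$ for all $i\geqq2$ and all prime ideals $\fp$ of
$B$ containing $p$. Then $H_i(R,B,N)=0$ for all $i\geqq2$ and all
$B_1$-modules $N$.
\end{lm}

\begin{proof}
The class of modules satisfying the conclusion is stable under extensions
and filtered inductive limits. So it suffices to treat $N=B/\fp$. By
noetherian induction, we may assume the conclusion for $B/\fp'$ whenever
$\fp'\supsetneq\fp$, and hence for the torsion $B/\fp$-module
$N'=\kappa(\fp)/(B/\fp)$. We conclude by the exact sequence
$H_{i+1}(R,B,N')\to H_i(R,B,B/\fp)\to H_i(R,B,\kappa(\fp))$.
\end{proof}

Let $A$ be a ring. Choose a surjection $P=\Lambda[X_i;i\in\Sigma]\to A$
from a polynomial ring, with kernel $J$. By Proposition \ref{prSa}, the
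$P_1$-module $\FO_P$ is free on $w(p)$ and the $w(X_i)$. For an
$A_1$-module $N$, the same proposition gives exact sequences
\begin{gather}
J\otimes_PF_*N\overset w\longrightarrow\FO_P\otimes_PN
\longrightarrow\FO_A\otimes_AN\longrightarrow0,
\label{eqpres}\\
0\longrightarrow N\overset{w(p)}\longrightarrow\FO_P\otimes_PN
\longrightarrow\Omega^1_{P/\Lambda}\otimes_PF_*N\longrightarrow0.
\label{eqwp}
\end{gather}
The composition $J\otimes_PF_*N\to\Omega^1_{P/\Lambda}\otimes_PF_*N$ is
$d\otimes1$. Its kernel is $H_1(\Lambda,A,F_*N)$, by the exact sequence of
$(\Lambda,P,A)$. Therefore $w$ restricts to a morphism
$$
\partial_A\colon H_1(\Lambda,A,F_*N)\to N.
$$

Let $A\to B$ be a morphism and $N$ a $B_1$-module. Any presentations
$P\to A$ and $P'\to B$ are related by a lifting $P\to P'$, and this
lifting is compatible with (\ref{eqpres}) and (\ref{eqwp}). Consequently,
$\partial_A$ does not depend on the presentation, and
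\begin{equation}
\text{$\partial_A$ is the composition }
H_1(\Lambda,A,F_*N)\to H_1(\Lambda,B,F_*N)
\overset{\partial_B}\longrightarrow N.
\label{eqfun}
\end{equation}

\begin{df}\label{dfT}
For an $A_1$-module $N$, we define
$T_A(N)\subset H_1(\Lambda,A,F_*N)$ to be the kernel of $\partial_A$.
Equivalently, $T_A(N)$ is the kernel of the first arrow in
{\rm(\ref{eqpres})}.
\end{df}

If $N$ is a module over an $A_1$-algebra $E$, we regard $T_A(N)$,
$J\otimes_PF_*N$ and $H_i(\Lambda,A,F_*N)$ as $E$-modules through the
original action of $E$ on $N$, and we do the same for other groups with
coefficients in $F_*N$. In particular,
$(J\otimes_PF_*E)\otimes_EN=J\otimes_PF_*N$.

The first arrow of (\ref{eqpres}) is a two-term substitute for the
Frobenius-Witt cotangent complex of \cite{Sh}, and $\partial_A$ is an
elementary counterpart of the morphism denoted by $\partial_R$ in
\cite[Theorem 1.2]{Mao}. We will not need the derived constructions.

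\begin{lm}\label{lmT}
Let $A$ be a ring.

{\rm 1.}
For an $A_1$-algebra $E$ and an $E$-module $N$, there is an exact sequence
$$
T_A(E)\otimes_EN\to T_A(N)\to\Tor_1^E(\FO_A\otimes_AE,N)\to0.
$$

{\rm 2.}
Let $A\to K$ be a morphism to a field of characteristic $p$, with kernel
$\fp$. Then the boundary morphism of the triple $(\Lambda,A,\kappa(\fp))$
induces an isomorphism
$$
H_2(A,\kappa(\fp),F_*K)\to T_A(K).
$$
If $A$ is noetherian, we thus have $\dim_KT_A(K)=\delta(A_\fp)$.
\end{lm}

\begin{proof}
1.
Let $Z$ be the image of $J\otimes_PF_*E\to\FO_P\otimes_PE$. Since
$\FO_P\otimes_PE$ is free, the Tor module is the kernel of
$Z\otimes_EN\to\FO_P\otimes_PN$. Since $Z\otimes_EN$ is the cokernel of
$T_A(E)\otimes_EN\to J\otimes_PF_*N$, the assertion follows.

2.
Write $\kappa=\kappa(\fp)$. Let ${\mathfrak M}$ be the maximal ideal of
the localization of $P$ at the inverse image of $\fp$. By (\ref{eqLk}) and
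the triple $(\Lambda,P,\kappa)$, we have $H_2(P,\kappa,F_*K)=0$. Hence the
triple $(P,A,\kappa)$ gives an exact sequence
$$
0\to H_2(A,\kappa,F_*K)\to J\otimes_PF_*K\to
({\mathfrak M}/{\mathfrak M}^2)\otimes_\kappa F_*K.
$$
The morphism $w\colon J\otimes_PF_*K\to\FO_P\otimes_PK$ is the last arrow
followed by
$({\mathfrak M}/{\mathfrak M}^2)\otimes_\kappa F_*K\to\FO_P\otimes_PK$.
The latter is injective by Proposition \ref{prSa}.2 and \ref{prSa}.4. So
the image of $H_2(A,\kappa,F_*K)$ is $T_A(K)$. By functoriality, the
boundary morphism of $(P,A,\kappa)$ is that of $(\Lambda,A,\kappa)$
followed by the inclusion $H_1(\Lambda,A,F_*K)\subset J\otimes_PF_*K$.
\end{proof}

The flatness in the following proposition is the known implication
recalled in the introduction. We include a proof because the vanishing of
$T_A$ will be needed as well.

\begin{pr}\label{prflat}
Let $A$ be a regular noetherian ring. Then $T_A(N)=0$ for every
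$A_1$-module $N$, and $\FO_A$ is flat over $A_1$.
\end{pr}

\begin{proof}
Let $\fp$ be a prime ideal containing $p$. By (\ref{eqLk}), Proposition
\ref{prAQ}.4 and the triple $(\Lambda,A,\kappa(\fp))$, we have
$H_i(\Lambda,A,\kappa(\fp))=0$ for $i\geqq2$. By Lemma \ref{lmdev}, the
functor $N\mapsto H_1(\Lambda,A,F_*N)$ on $A_1$-modules is left exact.
Hence so is $T_A$. It follows from Lemma \ref{lmT}.2 that
$T_A(A/\fp)\subset T_A(\kappa(\fp))=0$. Thus $T_A$ vanishes on finitely
generated modules, and on all modules by passing to the limit. The
flatness follows from Lemma \ref{lmT}.1 with $E=A_1$.
\end{proof}

\section{Comparison with the completion}\label{scomp}

In this section, $A$ is a noetherian local ring with residue field $k$ of
characteristic $p$. Let $A\to E$ be a local morphism to a noetherian local
ring $E$ over $\Fp$, with residue field $\ell$. We set
$$
\tau(A,E)=\dim_\ell\Tor_1^E(\FO_A\otimes_AE,\ell),\qquad
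\tau(A)=\tau(A,A_1).
$$
By flat base change, we have $\tau(A,E)=\tau(A,\hat E)$.

Using the Cohen structure theorem, we fix a presentation $\hat A=S/I$,
where $S$ is a complete regular local ring and $I\subset\fm_S^2$. Then
$\dim S=e(A)$. For an $\hat A_1$-module $N$, let
$\gamma_N\colon T_A(N)\to I\otimes_SF_*N$ be the composition
$$
T_A(N)\subset H_1(\Lambda,A,F_*N)\to H_1(\Lambda,\hat A,F_*N)
\to H_1(S,\hat A,F_*N)=I\otimes_SF_*N.
$$
It is functorial in $N$. If $E$ is complete, then $A\to E$ extends to a
local morphism $\hat A\to E$, and we define an $E$-module
$$
Q_E={\rm Coker}\bigl(\gamma_E\colon T_A(E)\to I\otimes_SF_*E\bigr).
$$
It is \emph{finitely generated}, because $I$ is. For an $E$-module $N$, we
have an exact sequence
\begin{equation}
T_A(E)\otimes_EN\longrightarrow I\otimes_SF_*N
\longrightarrow Q_E\otimes_EN\longrightarrow0,
\label{eqQ}
\end{equation}
whose first arrow is the composition of $T_A(E)\otimes_EN\to T_A(N)$ with
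$\gamma_N$. We now estimate the fibers of $Q_E$.

\begin{pr}\label{prQ}
Assume that $E$ is complete.

{\rm 1.}
There is an isomorphism
$\Tor_1^E(\FO_A\otimes_AE,\ell)\to Q_E\otimes_E\ell$. In particular,
$\mu(Q_E)=\tau(A,E)$.

{\rm 2.}
Let $\fr$ be a prime ideal of $E$. Let $\fp\subset A$,
$\fP\subset\hat A$ and $\fq\subset S$ be its inverse images, and let
$C=\hat A_\fP/\fp\hat A_\fP$ be the corresponding local ring of the formal
fiber. Then
\begin{equation}
\dim_{\kappa(\fr)}Q_E\otimes_E\kappa(\fr)\geqq
\dim S_\fq-e(A_\fp)-\dim C+c(C).
\label{eqfib}
\end{equation}
\end{pr}

\begin{proof}
For a prime ideal $\fr$ as in 2, write $K=\kappa(\fr)$,
$\kappa=\kappa(\fp)$ and $\kappa'=\kappa(\fP)$. Consider the morphism of
triples $(\Lambda,A,\kappa)\to(S,\hat A,\kappa')$. By functoriality of the
boundary morphisms, Lemma \ref{lmT}.2 identifies $\gamma_K$ with the
composition
\begin{equation}
H_2(A,\kappa,F_*K)\to H_2(\hat A,\kappa',F_*K)\to I\otimes_SF_*K.
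\label{eqgam}
\end{equation}

1.
Take for $\fr$ the maximal ideal, so that $K=\ell$ and
$\kappa=\kappa'=k$. The first arrow in (\ref{eqgam}) is an isomorphism by
Proposition \ref{prAQ}.2. The second is an isomorphism by (\ref{eqH2}) and
the inclusion $I\subset\fm_S^2$. Hence $\gamma_\ell$ is an isomorphism,
and the assertion follows by comparing (\ref{eqQ}) with Lemma \ref{lmT}.1.

2.
Let $B=\hat A_\fP=S_\fq/I_\fq$, and let $\rho$ be the rank of the
$\kappa'$-linear mapping
$$
H_2(A_\fp,\kappa,\kappa')\to H_2(B,\kappa',\kappa').
$$
The first arrow in (\ref{eqgam}) is a scalar extension of this mapping, so
the rank of $\gamma_K$ is at most $\rho$. Since $I\otimes_SF_*K$ has
dimension $\mu(I_\fq)$, the sequence (\ref{eqQ}) gives
\begin{equation}
\dim_KQ_E\otimes_EK\geqq\mu(I_\fq)-\rho.
\label{eqrho}
\end{equation}

To compute $\rho$, we use the exact sequence attached to a flat local
morphism, which is familiar from the theory of complete intersections
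(cf.~\cite{Av}). As $A_\fp\to B$ is flat, we have
$H_i(A_\fp,\kappa,\kappa')=H_i(B,C,\kappa')$. The triple $(B,C,\kappa')$
therefore gives an exact sequence
\begin{align*}
&H_2(A_\fp,\kappa,\kappa')\to H_2(B,\kappa',\kappa')\to H_2(C,\kappa',\kappa')\\
\to{}&H_1(A_\fp,\kappa,\kappa')\to H_1(B,\kappa',\kappa')\to H_1(C,\kappa',\kappa')\to0.
\end{align*}
Counting dimensions, we find
$$
\rho=\delta(B)-\delta(C)+e(A_\fp)-e(B)+e(C).
$$
On the other hand, $\mu(I_\fq)=\delta(B)+\dim S_\fq-e(B)$ by
(\ref{eqmu}). Hence
$$
\mu(I_\fq)-\rho=\dim S_\fq-e(A_\fp)+\delta(C)-e(C).
$$
Since $\delta(C)-e(C)=c(C)-\dim C$, the inequality (\ref{eqrho}) is
(\ref{eqfib}).
\end{proof}

\begin{thm}\label{thmineq}
Let $A$ be a noetherian local ring of residue characteristic $p$, and let
$A\to E$ be a local morphism to a noetherian local ring over $\Fp$. For
every $\fp$ in the image of $\Spec E\to\Spec A$, we have
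\begin{equation}
e(A)-e(A_\fp)-\dim A/\fp\ \leqq\ \tau(A,E)\ \leqq\ \delta(A).
\label{eqineq}
\end{equation}
In particular, $\tau(A)$ satisfies these inequalities for every prime
ideal $\fp$ containing $p$.
\end{thm}

\begin{proof}
The upper bound follows from the two parts of Lemma \ref{lmT}, applied to
the field $\ell$. For the lower bound, we may assume that $E$ is complete,
since $\Spec\hat E\to\Spec E$ is surjective. Choose a prime ideal $\fr$ of
$E$ above $\fp$ and use the notation of Proposition \ref{prQ}. The module
$Q_E$ is generated by $\tau(A,E)$ elements, so the left hand side of
(\ref{eqfib}) is at most $\tau(A,E)$. Since $S$ is regular of dimension
$e(A)$, we have
\begin{equation}
\dim S_\fq=e(A)-\dim\hat A/\fP.
\label{eqSq}
\end{equation}
Moreover, $c(C)\geqq0$ and
$\dim\hat A/\fP+\dim C\leqq\dim\hat A/\fp\hat A=\dim A/\fp$. Substituting
these in (\ref{eqfib}), we obtain the lower bound.
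\end{proof}

We next show that $\FO_A$ satisfies the local criterion of flatness, as if
it were finitely generated. This will not be used in the proof of the
regularity criterion. We need the following theorem of Lech \cite{Le}: for
a flat local morphism $R\to R'$ of noetherian local rings,
\begin{equation}
e(R)-\dim R\leqq e(R')-\dim R'.
\label{eqLech}
\end{equation}

\begin{thm}\label{thmloc}
Let $A$ be a noetherian local ring with residue field $k$ of
characteristic $p$.

{\rm 1.}
The following conditions are equivalent:

{\rm (1)} The $A_1$-module $\FO_A$ is flat.

{\rm (2)} $\Tor_1^{A_1}(\FO_A,k)=0$.

{\rm 2.}
Assume these conditions, and let $\fp$ be a prime ideal containing $p$.
Then $e(A)=e(A_\fp)+\dim A/\fp$, the ring $\hat A/\fp\hat A$ is
equidimensional, and the local rings of the formal fiber of $A$ at $\fp$
are complete intersections.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2) and take $E=\hat A_1$. Then $Q_E=0$ by
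Proposition \ref{prQ}.1.

We first prove 2. Let $\fP$ be a prime ideal of $\hat A$ containing $p$,
and define $\fp$, $\fq$ and $C$ as in Proposition \ref{prQ}. By
(\ref{eqLech}) for $A_\fp\to\hat A_\fP$ and the equality
$\dim\hat A_\fP=\dim A_\fp+\dim C$, we have
$$
\dim S_\fq\geqq e(\hat A_\fP)\geqq e(A_\fp)+\dim C.
$$
As the left hand side of (\ref{eqfib}) is zero, we obtain
$$
c(C)=0,\qquad \dim S_\fq=e(A_\fp)+\dim C.
$$
Thus $C$ is a complete intersection. If $\fP$ is a minimal prime of
$\fp\hat A$, then $\dim C=0$, and (\ref{eqSq}) gives
$\dim\hat A/\fP=e(A)-e(A_\fp)$. This proves 2.

We now prove (1). Let $\fP$ be any prime ideal of $\hat A$ containing $p$,
and write $\kappa=\kappa(\fp)$ and $\kappa'=\kappa(\fP)$. By flat base
change, $H_i(A,\hat A,\kappa')=H_i(\kappa,C,\kappa')$. In the exact
sequence
$$
H_{i+1}(C,\kappa',\kappa')\to H_i(\kappa,C,\kappa')\to H_i(\kappa,\kappa',\kappa'),
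$$
both ends vanish for $i\geqq2$, since $C$ is a complete intersection. By
Lemma \ref{lmdev}, we have $H_2(A,\hat A,F_*N)=0$ for every $E$-module
$N$. Hence
\begin{equation}
H_1(\Lambda,A,F_*N)\to H_1(\Lambda,\hat A,F_*N)
\label{eqinj}
\end{equation}
is injective.

We deduce that $\gamma_N$ is injective. Let $x\in T_A(N)$ satisfy
$\gamma_N(x)=0$. By the exact sequence of $(\Lambda,S,\hat A)$, the image
of $x$ under (\ref{eqinj}) comes from some $y\in H_1(\Lambda,S,F_*N)$. By
(\ref{eqfun}), we have $\partial_S(y)=\partial_A(x)=0$. So $y$ lies in
$T_S(N)$, which is zero by Proposition \ref{prflat}. Hence $x=0$.

Since $Q_E=0$, the first arrow in (\ref{eqQ}) is surjective. Since
$\gamma_N$ is injective, $T_A(E)\otimes_EN\to T_A(N)$ is also surjective.
By Lemma \ref{lmT}.1, we conclude that $\Tor_1^E(\FO_A\otimes_AE,N)=0$ for
every $N$. Thus $\FO_A\otimes_AE$ is flat over $E$, and (1) follows by
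faithfully flat descent along $A_1\to E$.
\end{proof}

\section{Regularity criterion}\label{sreg}

Recall that (R) is the condition that $A_\fp$ be regular for at least one
prime ideal $\fp$ containing $p$.

\begin{thm}\label{thmreg}
Let $A$ be a noetherian local ring with residue field $k$ of
characteristic $p$, and set $A_1=A/pA$. The following conditions are
equivalent:

{\rm (1)} $A$ is regular.

{\rm (2)} $A$ satisfies {\rm (R)} and the $A_1$-module $\FO_A$ is flat.

{\rm (3)} $A$ satisfies {\rm (R)} and $\Tor_1^{A_1}(\FO_A,k)=0$.

{\rm (4)} There is a local morphism $A\to E$ to a noetherian local ring
over $\Fp$ such that $\tau(A,E)=0$ and such that $A_\fp$ is regular for
some $\fp$ in the image of $\Spec E\to\Spec A$.
\end{thm}

If $E$ is a discrete valuation ring, the condition $\tau(A,E)=0$ in (4)
means that $\FO_A\otimes_AE$ is torsion free.

\begin{proof}
(1)$\Rightarrow$(2):
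Condition (R) holds with $\fp=\fm_A$, and the flatness is Proposition
\ref{prflat}.

(2)$\Rightarrow$(3) is clear, and for (3)$\Rightarrow$(4) we take $E=A_1$.

(4)$\Rightarrow$(1):
We have $e(A_\fp)=\dim A_\fp$. Hence Theorem \ref{thmineq} gives
$$
e(A)\leqq\dim A_\fp+\dim A/\fp\leqq\dim A,
$$
and $A$ is regular.
\end{proof}

The same argument gives a quantitative statement.

\begin{cor}\label{corcodim}
Let $A$ be a noetherian local ring of residue characteristic $p$
satisfying {\rm (R)}. Then
$$
e(A)-\dim A\leqq\dim_k\Tor_1^{A_1}(\FO_A,k)\leqq\delta(A).
$$
Both inequalities are equalities if $A$ is a complete intersection.
\end{cor}

\begin{proof}
Apply Theorem \ref{thmineq} to a prime ideal $\fp$ as in (R). For a
complete intersection, we have $c(A)=0$, so the two bounds coincide.
\end{proof}

\begin{cor}\label{cornormal}
Let $A$ be a noetherian local ring of residue characteristic $p$. Assume
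one of the following conditions:

{\rm (a)} $A$ is normal, or more generally regular in codimension
$\leqq1$.

{\rm (b)} $A$ is a reduced ring over $\Fp$.

{\rm (c)} $A$ is flat over ${\mathbf Z}_{(p)}$, and $A_1$ is reduced at
one of its minimal primes.

\noindent
Then $A$ is regular if and only if $\FO_A$ is flat over $A_1$.
\end{cor}

\begin{proof}
It suffices to check (R). A minimal prime $\fp$ of $pA$ has height at most
$1$, which settles the case (a). In the case (b), $A_\fp$ is a field. In
the case (c), for a suitable $\fp$, the maximal ideal of $A_\fp$ is
generated by the non-zero divisor $p$.
\end{proof}

\begin{cor}\label{corX}
Let $X$ be a locally noetherian scheme over ${\mathbf Z}_{(p)}$. Assume
that $X_{\Fp}$ is connected and that the sheaf $\FO_X$ is flat over
${\cal O}_{X_{\Fp}}$. If $X$ is regular at one point of $X_{\Fp}$, then it
is regular at every point of $X_{\Fp}$.
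\end{cor}

\begin{proof}
The set $U$ of points of $X_{\Fp}$ at which $X$ is regular is stable under
generization in $X_{\Fp}$. It is stable under specialization by Theorem
\ref{thmreg}. Hence $U$ and its complement are unions of irreducible
components of $X_{\Fp}$. The components form a locally finite family, so
both sets are closed.
\end{proof}

The first example below shows that (R) cannot be omitted. The second shows
that the hypothesis on $\FO_A$ cannot be tested on the completion or on
the artinian quotients of $A$.

\medskip
\noindent{\it Example}
1.
Let $A={\mathbf Z}_{(p)}[x]/(x^p-p^{p+1})$. This is the subring of
${\mathbf Q}(p^{1/p})$ generated over ${\mathbf Z}_{(p)}$ by
$p\cdot p^{1/p}$. It is a local integral domain, finite and flat over
${\mathbf Z}_{(p)}$, with regular generic fiber. It is not regular, since
$x^p-p^{p+1}\in(p,x)^2$. We have
$A/p^2A=({\mathbf Z}/p^2{\mathbf Z})[x]/(x^p)$ and
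$w(x^p)=px^{p(p-1)}w(x)=0$. By Proposition \ref{prSa}, the $A_1$-module
$\FO_A$ is free with basis $w(p),w(x)$. Thus, in mixed characteristic,
normality in Corollary \ref{cornormal} cannot be weakened to reducedness.
Similarly, $\FO_A$ is free for $A=\Fp[x]/(x^p)$.

2.
We use a classical construction of a non-excellent ring. Let
$u\in t\Fp[[t]]$ be transcendental over $\Fp(t)$, and let
$R=\Fp[[t]]\cap\Fp(t,u^p)$. This is a discrete valuation ring with
completion $\Fp[[t]]$. The ring $A=R[u]=R[y]/(y^p-u^p)$ is a noetherian
local integral domain of dimension $1$ over $\Fp$, so it satisfies (R).
Putting $z=y-u$, we have $\hat A=\Fp[[t,z]]/(z^p)$. Hence
$\FO_{\hat A}=F^*\Omega^1_{\hat A}$ is free of rank $2$. By Proposition
\ref{prSa}.3, the module $\FO_A\otimes_AA/\fm_A^n$ depends only on
$A/\fm_A^{2n}$, so it is free over $A/\fm_A^n$ for every $n$.
Nevertheless, $\tau(A)=1$ by Corollary \ref{corcodim}, and $\FO_A$ is not
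flat.

\section{Freeness and finite generation}\label{sfree}

In Theorem \ref{thmreg}, flatness cannot be replaced by freeness: the
second example after \cite[Corollary 2.4]{Sa} is a discrete valuation ring
for which the two fibers of $\FO_A$ have different dimensions. In this
section, we find the exact condition for $\FO_A$ to be free of the rank
predicted in \cite{Sa}. We use the following two known results.

\begin{thm}\label{thmknown}
{\rm 1. (Fogarty, Andr\'e)}
A noetherian ring $R$ over $\Fp$ is $F$-finite if and only if the
$R$-module $\Omega^1_R$ is finitely generated.

{\rm 2. (\cite[Corollary 2.4]{Ho})}
Let $R$ be a complete noetherian local integral domain of dimension $d$,
and let $N$ be an $R$-module. Then ${\rm Hom}_R(N,R)\neq0$ if and only if
$H^d_{\fm_R}(N)\neq0$.
\end{thm}

The first assertion is stated in \cite[Proposition 1]{Fo}. The argument
there has a gap, as observed in \cite{Ha}, and the assertion follows from
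\cite[Proposition 57]{An3}.

To apply it, we need to remove the Frobenius twist. Note that the module
in the next lemma is not assumed to be finitely generated.

\begin{lm}\label{lmF}
Let $R$ be a noetherian local ring over $\Fp$ and $M$ an $R$-module. If
$F^*M=0$, then $M=0$.
\end{lm}

\begin{proof}
Suppose that $M\neq0$. Since $F^*$ commutes with base change, we may
assume that $R$ is complete. Choose an ideal ${\mathfrak a}$ which is
maximal among those satisfying ${\mathfrak a}M\neq M$. Replacing $R$ and
$M$ by $R/{\mathfrak a}$ and $M/{\mathfrak a}M$, we may assume that $aM=M$
for every $a\neq0$ in $R$. Then $R$ is an integral domain, because $abM=M$
for non-zero $a$ and $b$.

For $d=\dim R$, we have $H^d_{\fm_R}(F_*R)=F_*H^d_{\fm_R}(R)\neq0$. By
Theorem \ref{thmknown}.2, there is a non-zero $R$-linear mapping
$\psi\colon F_*R\to R$. The image of
$1\otimes\psi\colon M\otimes_RF_*R\to M$ is $\psi(F_*R)M=M$. But the
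source is $F^*M=0$, which is a contradiction.
\end{proof}

\begin{thm}\label{thmfree}
Let $A$ be a noetherian local ring with residue field $k$ of
characteristic $p$.

{\rm 1.}
The $A_1$-module $\FO_A$ is finitely generated if and only if $A_1$ is
$F$-finite.

{\rm 2.}
Assume that $[k:k^p]=p^r$ is finite. Then $\FO_A$ is free of rank
$\dim A+r$ over $A_1$ if and only if $A$ is regular and $A_1$ is
$F$-finite.

{\rm 3.}
Assume that $A_1$ is $F$-finite, or that $A/\sqrt{pA}$ is essentially of
finite type over an arbitrary field. Then $A$ is regular if and only if it
satisfies {\rm (R)} and $\FO_A$ is free over $A_1$.
\end{thm}

The ``if'' parts of 1 and 2 are contained in \cite{Ta}.

\begin{proof}
1.
By Proposition \ref{prSa}.1, the module $\FO_A$ is finitely generated if
and only if $F^*\Omega^1_{A_1}$ is. If this holds, there is a finitely
generated submodule $M\subset\Omega^1_{A_1}$ such that
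$F^*(\Omega^1_{A_1}/M)=0$, and then $M=\Omega^1_{A_1}$ by Lemma \ref{lmF}.
Thus $\FO_A$ is finitely generated if and only if $\Omega^1_{A_1}$ is. We
conclude by Theorem \ref{thmknown}.1.

2.
By Proposition \ref{prSa}.4, we have $\dim_k\FO_A\otimes_Ak=e(A)+r$. If
$\FO_A$ is free of rank $\dim A+r$, then $e(A)=\dim A$, and $A_1$ is
$F$-finite by 1. Conversely, if $A$ is regular and $A_1$ is $F$-finite,
then $\FO_A$ is flat by Proposition \ref{prflat} and finitely generated by
1. Hence it is free of rank $e(A)+r=\dim A+r$.

3.
By Theorem \ref{thmreg}, it suffices to show that $\FO_A$ is free if it is
flat. This holds as soon as $\FO_A$ is the direct sum of a free module and
a finitely generated module. The $F$-finite case thus follows from 1.

Suppose that $A/\sqrt{pA}$ is essentially of finite type over a field
$k_1$. We present $A_2=A/p^2A$ as in the proof of
\cite[Theorem 3.4]{Sa}. Let $W$ be a Cohen ring of $k_1$ and
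$W_2=W/p^2W$. The ideal ${\mathfrak n}=\sqrt{pA}/p^2A$ is nilpotent and
$W_2$ is formally smooth over ${\mathbf Z}/p^2{\mathbf Z}$, so
$k_1\to A_2/{\mathfrak n}$ lifts to $W_2\to A_2$. Choose a localization
$B$ of a polynomial ring in finitely many variables over $W_2$, and a
$W_2$-morphism $B\to A_2$ which is surjective modulo ${\mathfrak n}$ and
whose image contains generators of ${\mathfrak n}$. Then $B\to A_2$ is
surjective, with finitely generated kernel.

Since $\FO_{W_2}$ is a $k_1$-vector space, $\FO_B$ is free over $B_1$ by
Proposition \ref{prSa}.2. By Proposition \ref{prSa}.1 and \ref{prSa}.3,
the module $\FO_A=\FO_{A_2}$ is the quotient of a free $A_1$-module by a
finitely generated submodule. This submodule lies in the span of finitely
many basis elements, which gives the required decomposition.
\end{proof}

\end{document}
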